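\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
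\newcommand{\cH}{\mathcal{H}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\hX}{\widehat{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\hS}{\widehat{\Sigma}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}

\title[Intersection cohomology and base points]{On intersection cohomology of linear systems\\ with base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the intersection complex of a general member of a linear system, with any base locus, is the complex of vanishing cycles of the intersection complex of the Rees space. The same holds for complete intersections. We deduce a closed formula, with nonnegative terms, for the intersection Hodge numbers of the closure of a Newton nondegenerate complete intersection in any complete toric variety. No relation between the fan and the Newton polytopes is required. We also compute the mixed Hodge numbers of each local intersection cohomology group of a nondegenerate singularity, isolated or not. This gives the intersection cohomology of nondegenerate varieties with torus action of any complexity directly from their equations.
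\end{abstract}

\maketitle

{\bf Mathematics Subject Classification (2020)} 32S60, 14M25, 32S35, 14L30, 52B20.

\medskip

{\bf Keywords:} Intersection cohomology, vanishing cycles, Rees algebras, Newton polytopes, torus actions.

\section{Introduction}
This paper is about computing the intersection cohomology of a singular complex variety from its equations. For toric varieties, which are locally defined by binomials, the local and global groups are given by Stanley's $g$- and $h$-polynomials \cite{DL91, Fie91, BBFK02}. The next case is that of torus actions of complexity one, whose general orbits have codimension one. It was treated by Agust\'in Vicente and Langlois \cite{AL18, AL21} and completed by Agust\'in Vicente, Bonala and Langlois \cite{ABL21}. The last paper passes from the equations to a divisorial fan over a curve, and obtains in this way the intersection Betti numbers of affine trinomial hypersurfaces and of some projective ones. A polynomial with more than three terms has in general no torus action of complexity one.

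For polynomials with many terms there is the theory of Newton polytopes. Let $Z^{\circ}$ be a nondegenerate complete intersection in a torus $\TT$, and let $Z$ be its closure in a toric variety $X_{\Sigma}$. The Hodge--Deligne numbers of $Z^{\circ}$ were found by Danilov and Khovanskii \cite{DK87}. The intersection cohomology of $Z$ has been studied when $\Sigma$ refines the normal fans of the Newton polytopes, see \cite{BB96, BoM03, KS16b, Sai20}. In that case the monomial linear systems have no base points, $Z$ is transversal to the orbits, and its singularities are toric. On the local side, T.~Saito \cite{TSa16} computed the mixed Hodge numbers of the local intersection cohomology of a nondegenerate hypersurface whose Newton polyhedron meets all coordinate axes. Such a singularity is isolated; for the spectral pairs of isolated nondegenerate hypersurface singularities see \cite{JKSY26}.

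These hypotheses fail for many natural varieties. A general polynomial with prescribed monomials often defines a hypersurface of affine or projective space which contains coordinate subspaces and has non-isolated, non-toric singularities along them. Trinomial hypersurfaces are of this kind, as are the hypersurfaces $\sum_{i}\prod_{j}x_{ij}=0$ whose intersection cohomology was computed in \cite{Kim26}. Base points also occur in the construction of canonical and minimal models of toric hypersurfaces \cite{Bat23}. We answer the following question.

\medskip

{\bf Question.} \emph{What are the global and local intersection cohomology groups of $Z$ when the fan is unrelated to the Newton polytopes?}

\medskip

Our first result holds on any normal variety $X$. Let $\mathcal{E}$ be a vector bundle of rank $c$ on a smooth dense open subset $U\subset X$, generated by a finite-dimensional space of sections $V$. For example, $c$ linear systems on $X$ give such data outside their base loci. The \emph{Rees space} $\hX$ is the normalization of the closure of $\mathcal{E}^{\vee}\subset U\times V^{\vee}$ in $X\times V^{\vee}$. A section $f\in V$ defines a function $F$ on $\hX$, and we write $\varphi_{F}$ for its unipotent vanishing cycle functor.

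\begin{thmA}[See Theorem \ref{theo-rees}]
Let $f\in V$ be general and let $Z\subset X$ be the closure of its zero locus. There is an isomorphism of Hodge modules
$$\varphi_{F}(IC_{\hX})\simeq IC_{Z}(-c).$$
\end{thmA}

Here ``general'' is an explicit transversality condition (Definition \ref{def-transversal}), and nothing is assumed on the base locus. The space $\hX$ does not depend on $f$, and it can be much simpler than $Z$. For a single linear system we also determine the decomposition theorem for the elimination of base points.

\begin{thmB}[See Theorem \ref{theo-graph}]
Assume $c=1$. Let $\pi:\tX\rightarrow X$ be the normalized graph of the rational map defined by $V$, and let $\tZ$ be the proper transform of a general member $Z$. If
$\pi_{\star}IC_{\tX}\simeq IC_{X}\oplus\bigoplus_{i}\mathcal{P}_{i}[-i]$ with $\mathcal{P}_{i}$ perverse, then
$$\pi_{\star}IC_{\tZ}\simeq IC_{Z}\oplus\bigoplus_{i\in\ZZ}\mathcal{P}_{|i|+1}[-i].$$
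\end{thmB}

For monomial linear systems the Rees space is toric, and Theorem A reduces the question to toric geometry. Let $f_{1},\ldots,f_{c}$ be Laurent polynomials with Newton polytopes $P_{1},\ldots,P_{c}$. Their \emph{Cayley cone} $C$ is generated by the polytopes $P_{i}\times\{e_{i}\}$, where $(e_{i})$ is the standard basis of $\ZZ^{c}$. For a cone $\sigma\in\Sigma$ set
$$\hs:=(\sigma\times\QQ^{c})\cap C^{\vee}.$$
If $\Sigma$ is complete, these cones subdivide $C^{\vee}$. A face $\gamma$ of $C$ then carries two polynomials. The first is its local $h^{*}$-polynomial $\ell^{*}(\gamma;u)$, which is defined by counting lattice points. We put $L(\gamma;u,v):=v^{\dim\gamma}\ell^{*}(\gamma;u/v)$. The second, $\ell_{\gamma}(q)$, is given by the finite sum \eqref{eq-ell}. When $C$ is full-dimensional it is the local $h$-polynomial of the subdivision of the dual face $C^{\vee}\cap\gamma^{\perp}$. Finally, let
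$$P_{Z}(u,v):=\sum_{a,b}h^{a,b}(IH^{a+b}(Z))\,u^{a}v^{b}.$$

\begin{thmC}[See Theorem \ref{theo-global}]
Let $Z$ be the closure of a nondegenerate complete intersection $\{f_{1}=\cdots=f_{c}=0\}\subset\TT$ in any complete toric variety. Then
$$P_{Z}(u,v)=(uv)^{-c}\sum_{\gamma\leq C}L(\gamma;u,v)\,\ell_{\gamma}(uv).$$
All terms have nonnegative coefficients, and the sum comes from a direct sum decomposition of Hodge structures.
\end{thmC}

The summands are Tate twists of pure Hodge structures $H_{\gamma}$ with Hodge polynomial $L(\gamma;u,v)$. The same structures appear in the local groups. These groups need not be pure, so an Euler characteristic does not determine them. Let $x$ be the fixed point of an affine toric variety $X_{\sigma}$, for instance the origin of $\Aff^{n}$. Call a face of $C+\sigma^{\vee}$ \emph{compact} if it meets $\sigma^{\vee}$ only in $0$. For each compact face $\beta$ and each $k\geq0$, Definition \ref{def-complex} gives a finite complex $\cC^{\bullet}(\beta,k)$ of $\QQ$-vector spaces. It is built by linear algebra from the cone $\hs$.

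\begin{thmD}[See Theorem \ref{theo-local}]
Assume that $f_{1},\ldots,f_{c}$ are nondegenerate on the compact faces, and let $Z\subset X_{\sigma}$ be the closure of their zero locus in $\TT$. The local intersection cohomology groups $IH^{j}_{x}(Z)$ satisfy
$$\Gr^{W}_{w}IH^{w+i}_{x}(Z)\simeq\bigoplus_{\dim\beta+2k=w+2c}H_{\beta}(c-k)\otimes H^{i}(\cC^{\bullet}(\beta,k))$$
for all $w,i\in\ZZ$, where $\beta$ runs over the compact faces.
\end{thmD}

In the presence of an attractive torus action the formula becomes a closed one. Write $\hs_{\gamma}:=\hs\cap\gamma^{\perp}$, and let $g$ denote the $g$-polynomial of a cone.

\begin{thmE}[See Theorem \ref{theo-attractive}]
In the setting of Theorem D, assume that each $f_{i}$ is homogeneous for a common one-parameter subgroup in the interior of $\sigma$. Then $IH^{j}(Z)$ is pure of weight $j$, and
$$P_{Z}(u,v)=(uv)^{-c}\sum_{\beta\leq\gamma\leq C}(-1)^{\dim\gamma-\dim\beta}L(\beta;u,v)\,g(\gamma/\beta;uv)\,g(\hs_{\gamma};uv).$$
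\end{thmE}

Theorems C and E put no bound on the complexity. They cover all affine and projective hypersurfaces defined by sums of monomials in disjoint variables, and the general arrangement varieties of \cite{HHW19}. They do require nondegenerate equations, so they do not contain the results of \cite{ABL21} for an arbitrary quotient curve. For a fan that is not complete and equations that are not homogeneous, we prove that the global mixed Hodge numbers depend only on the fan and the polytopes, but our closed formula gives only their alternating sums.

Several ideas in the proofs come from earlier work. The function $F$ is the one of the Cayley trick \cite{DK87}. Over $U$, Theorem A is dimensional reduction \cite{Dav17}. Its extension across the base locus is modelled on the fact that Fourier and Radon transforms are exact on perverse sheaves \cite{Bry86}. Theorem B rests on the relative weak Lefschetz argument of \cite[Section 5.4]{BBD82}; smooth members of linear systems with base points were studied in \cite{OS05}. The structures $H_{\gamma}$, and decompositions indexed by faces, appear in \cite{DL91, BB96, BoM03, KS16b}. The terms of the complexes $\cC^{\bullet}(\beta,k)$ are made of the multiplicity spaces of Braden and MacPherson \cite{BM99}.

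The paper is arranged as follows. Section \ref{sec-prelim} recalls what we need on Hodge modules and toric varieties. Section \ref{sec-rees} proves Theorems A and B. Theorem C is proved in Section \ref{sec-global} and Theorem D in Section \ref{sec-local}. Section \ref{sec-torus} proves Theorem E and applies it to sums of monomials.

\medskip

\emph{Perspective.} The complexes in Theorem D involve the linear geometry of the cone $\hs$. Can their cohomology be bounded, or in good cases computed, from the face lattice alone?

\subsection{Convention}
We work over $\CC$, with rational coefficients. Varieties are irreducible, except for the zero loci $Z^{\circ}$ and their closures, which may be reducible or empty. The intersection complex of a reducible variety is the direct sum of those of its components. Cones are rational polyhedral, and $\beta\leq\gamma$ means that $\beta$ is a face of $\gamma$. The zero cone counts as a face.

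\section{Preliminaries}\label{sec-prelim}
This section fixes notation and states the known results used later.

\subsection{Hodge modules}
Let $D(X)$ be the bounded derived category of mixed Hodge modules on $X$ \cite{Sai90}. All functors are derived, and $\pH^{j}$ denotes the cohomology Hodge module, which lifts perverse cohomology. We omit direct images by closed immersions. The module $IC_{X}$ is pure of weight $\dim X$, and we set
$$\I_{X}:=IC_{X}[-\dim X],\qquad IH^{j}(X):=H^{j}(X,\I_{X}),\qquad IH^{j}_{x}(X):=\cH^{j}(\I_{X})_{x}.$$
The complex $\I_{X}$ is pure of weight $0$. Proper direct images preserve purity. A pure complex $K$ of weight $0$ is isomorphic to $\bigoplus_{w}\pH^{w}(K)[-w]$, and $\pH^{w}(K)$ is semi-simple of weight $w$ \cite[Section 4.5]{Sai90}.

\begin{lemma}\label{lem-mult}
Let $K$ be a pure complex and let $i$ be the inclusion of a point. The summand of $\pH^{w}(K)$ supported at this point is the image of $H^{w}(i^{!}K)\rightarrow H^{w}(i^{\star}K)$. This identification is functorial for morphisms between pure complexes.
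\end{lemma}
\begin{proof}
Since $i^{!}$ is left exact and $i^{\star}$ is right exact, the map factors functorially as
$$H^{w}(i^{!}K)\rightarrow H^{0}(i^{!}\,\pH^{w}K)\rightarrow H^{0}(i^{\star}\,\pH^{w}K)\rightarrow H^{w}(i^{\star}K).$$
The first arrow is onto and the last is injective because $K$ splits. By semi-simplicity, both middle terms are the summand in question.
\end{proof}

\begin{lemma}\label{lem-contraction}
Let $W$ be an affine variety with a $\CC^{\star}$-action such that $r(z)=\lim_{t\rightarrow0}t\cdot z$ exists for all $z$. Let $W_{0}$ be the fixed locus. Then $r_{\star}\I_{W}\rightarrow\I_{W}|_{W_{0}}$ is an isomorphism, and this complex is pure of weight $0$.
\end{lemma}
\begin{proof}
The isomorphism can be checked on constructible complexes, where it is \cite[Lemma 6]{Bra03}. The source has weights $\geq0$ and the target has weights $\leq0$.
\end{proof}

For a regular function $F$ on a variety $W$, we regard the unipotent vanishing cycle functor $\varphi_{F}$ as an endofunctor of $D(W)$. We use the same letter for a function and its pullbacks. The following properties are standard, see \cite[Section 2]{Sai90} and \cite[Section 4.2]{Dim04}.
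\begin{itemize}
\item[(V1)] The functor $\varphi_{F}$ commutes with $\pH^{j}$, with proper direct images and with restriction to open subsets. On constructible complexes it commutes with Verdier duality. It is the identity on objects supported in $F^{-1}(0)$.
\item[(V2)] Let $K$ be constructible for a Whitney stratification. If the restriction of $F$ to the stratum through $z$ has nonzero differential at $z$, then $(\varphi_{F}K)_{z}=0$.
\end{itemize}
We also need dimensional reduction in its simplest form.

\begin{lemma}\label{lem-dimred}
Let $f$ be a section of a vector bundle $\mathcal{E}$ of rank $c$ on a smooth variety $U$, vanishing transversally along $Z^{\circ}$. Let $F$ be the corresponding function on the total space of $\mathcal{E}^{\vee}$. Then $\varphi_{F}\QQ_{\mathcal{E}^{\vee}}\simeq\QQ_{Z^{\circ}}(-c)[-2c]$, where $Z^{\circ}$ lies in the zero section.
\end{lemma}
\begin{proof}
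The critical locus of $F$ is $Z^{\circ}$, so $\varphi_{F}\QQ_{\mathcal{E}^{\vee}}$ is supported there. Let $p:\mathcal{E}^{\vee}\rightarrow U$ be the projection. As $F$ vanishes on $p^{-1}(Z^{\circ})$, restriction gives a morphism $\varphi_{F}\QQ_{\mathcal{E}^{\vee}}\rightarrow\QQ_{p^{-1}(Z^{\circ})}$. It becomes an isomorphism after applying $p_{!}$, by \cite[Theorem A.1]{Dav17} applied locally on $U$.
\end{proof}

\subsection{Combinatorics of cones}
The \emph{$g$-polynomial} of a strictly convex cone $\delta$ is defined by $g(0;q)=1$ and, for $\delta\neq0$, by the conditions $\deg g(\delta;q)<\frac{1}{2}\dim\delta$ and
$$q^{\dim\delta}g(\delta;q^{-1})=\sum_{\tau\leq\delta}(q-1)^{\dim\delta-\dim\tau}g(\tau;q).$$
For $\beta\leq\gamma$, let $\gamma/\beta$ be the image of $\gamma$ in $\QQ\gamma/\QQ\beta$ and let $(\gamma/\beta)^{\vee}$ be its dual cone. By \cite[Corollary 8.3]{Sta92}, the triangular matrices
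\begin{equation}\label{eq-inverse}
\big(g((\gamma/\beta)^{\vee};q)\big)_{\beta\leq\gamma}\quad\text{and}\quad\big((-1)^{\dim\gamma-\dim\beta}g(\gamma/\beta;q)\big)_{\beta\leq\gamma},
\end{equation}
indexed by the faces of a cone, are inverse to each other.

Let $\gamma$ be the cone over a lattice polytope placed in degree one. Its \emph{$h^{*}$-polynomial} and its \emph{local $h^{*}$-polynomial} \cite{Sta92, KS16a} are
$$h^{*}(\gamma;u)=(1-u)^{\dim\gamma}\sum_{m}u^{\deg m},\qquad
\ell^{*}(\gamma;u)=\sum_{\beta\leq\gamma}(-1)^{\dim\gamma-\dim\beta}h^{*}(\beta;u)\,g((\gamma/\beta)^{\vee};u),$$
where $m$ runs over the lattice points of $\gamma$. If $\gamma$ is simplicial, $\ell^{*}(\gamma;u)$ counts by degree the lattice points in the open parallelepiped spanned by the vertices of the polytope.

\subsection{Toric varieties}\label{sec-toric}
A fan $\Lambda$ defines a toric variety $X_{\Lambda}$ with affine charts $X_{\delta}$ and orbits $O(\delta)$, for $\delta\in\Lambda$. The orbits form a Whitney stratification. Writing $g(\delta;q)=\sum_{k}g_{k}(\delta)q^{k}$, one has \cite{DL91, Fie91, Sai20}
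\begin{equation}\label{eq-stalk}
\I_{X_{\Lambda}}|_{O(\delta)}\simeq\bigoplus_{k}\QQ_{O(\delta)}(-k)[-2k]^{\oplus g_{k}(\delta)}.
\end{equation}

We recall the combinatorial model of these stalks \cite{BBFK99, BBFK02}. Let $\cL(\Lambda)$ be the equivariant intersection cohomology of $X_{\Lambda}$, and let $\cL(\delta)$ be that of $X_{\delta}$. These are graded modules over the ring of polynomial functions on the ambient space of the fan. They vanish in odd degrees, and we assign degree $k$ to cohomological degree $2k$. Let $\mathfrak{m}$ be the ideal of functions vanishing at $0$.
\begin{itemize}
\item[(T1)] For every fan, $\cL(\Lambda)=\varprojlim_{\delta\in\Lambda}\cL(\delta)$.
\item[(T2)] The quotient $\cL(\delta)/\mathfrak{m}\cL(\delta)$ is the local intersection cohomology of $X_{\delta}$ at a point of $O(\delta)$.
\item[(T3)] One has $\cL(0)=\QQ$. For $\delta\neq0$, the map $\cL(\delta)\rightarrow\cL(\partial\delta)$ is the minimal free cover over the ring of polynomial functions on $\delta$.
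\end{itemize}
Thus the modules $\cL(\delta)$ and their restriction maps are computed recursively by linear algebra. In degree one, $\cL(\delta)$ is the space of functions on the set of rays of $\delta$.

\section{Intersection complexes and Rees spaces}\label{sec-rees}
In this section we prove Theorems A and B. Throughout, $X$ is a normal variety of dimension $n$ and $j:U\rightarrow X$ is a smooth dense open subset. The vector bundle $\mathcal{E}$ on $U$ has rank $c\geq1$, and it is generated by the finite-dimensional space $V\subset H^{0}(U,\mathcal{E})$.

\subsection{The Rees space}
Recall that $\hX$ is the normalization of the closure of $\mathcal{E}^{\vee}$ in $X\times V^{\vee}$. It is the relative spectrum of a nonnegatively graded $\mathcal{O}_{X}$-algebra whose degree zero part is $\mathcal{O}_{X}$. So there are a projection $p:\hX\rightarrow X$, with $p^{-1}(U)=\mathcal{E}^{\vee}$, and a zero section $X\subset\hX$.

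The complement $\hX\setminus X$ is the preimage of $V^{\vee}\setminus\{0\}$. It is therefore a principal $\CC^{\star}$-bundle over a variety $\tX$ which is finite over $X\times\PP(V^{\vee})$. Let $\pi:\tX\rightarrow X$ be the projection. For $c=1$, the variety $\tX$ is the normalized graph of $X\dashrightarrow\PP(V^{\vee})$.

Let $\mathbb{L}$ be the total space of $\mathcal{O}_{\tX}(-1)$. Scalar multiplication defines a morphism
$$b:\mathbb{L}=(\hX\setminus X)\times^{\CC^{\star}}\Aff^{1}\rightarrow\hX.$$
It is proper, because $\mathbb{L}$ is proper over $X\times V^{\vee}$. It is an isomorphism outside the zero sections, and it restricts to $\pi$ on them. An element $f\in V$ defines a function $F$ on $\hX$ and a section of $\mathcal{O}_{\tX}(1)$.

\begin{definition}\label{def-transversal}
The section $f$ is \emph{transversal} if $\tX$ has an algebraic Whitney stratification with connected strata such that $\pi^{-1}(U)$ is a union of strata and $f$, as a section of $\mathcal{O}_{\tX}(1)$, vanishes transversally on each stratum. We then fix such a stratification. An object of $D(\hX)$ is \emph{adapted} if its restriction to $\hX\setminus X$ is constructible for the pullback of the stratification.
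\end{definition}

A general $f\in V$ is transversal, by Bertini's theorem applied to each stratum. The critical points of $F$ on $\mathcal{E}^{\vee}$ are the pairs $(z,\xi)$ with $f(z)=0$ and $\xi\circ d_{z}f=0$. Hence a transversal $f$ vanishes transversally as a section of $\mathcal{E}$. We denote by $Z^{\circ}\subset U$ its zero locus and by $Z$ the closure of $Z^{\circ}$ in $X$.

\subsection{Vanishing cycles along the zero section}
Vanishing cycles do not commute with restriction to closed subsets in general. The next lemma shows that here they do commute with restriction to the fibers of $p$, in the form that we need.

\begin{lemma}\label{lem-key}
Let $f$ be transversal and let $K\in D(\hX)$ be adapted. Then $\varphi_{F}K$ is supported on $X$. If $x\in X$ and $K$ vanishes on $p^{-1}(x)$, then $(\varphi_{F}K)_{x}=0$.
\end{lemma}
\begin{proof}
The first claim follows from (V2). For the second, let $K'$ be the extension by zero of $K|_{\hX\setminus X}$. There is a triangle $K'\rightarrow K\rightarrow K|_{X}$. By (V1) we have $\varphi_{F}(K|_{X})=K|_{X}$, and this complex has zero stalk at $x$. So we may assume $K=K'$.

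Then $K=b_{\star}K''$, where $K''$ is the extension by zero of $K|_{\hX\setminus X}$ to $\mathbb{L}$. By (V1) and proper base change, it is enough to show that $\varphi_{F}K''$ vanishes at each point $z\in\pi^{-1}(x)$ of the zero section of $\mathbb{L}$. Since $K''_{z}=0$, it is enough to show that the nearby cycles of $K''$ vanish at $z$.

Let $S\subset\tX$ be the stratum through $z$. Its preimage $S'$ in $\hX\setminus X$ is connected and meets $p^{-1}(x)$. As $K$ is adapted, it vanishes on $S'$. Trivialize $\mathbb{L}$ near $z$, with fiber coordinate $s$. Then $F=sh$ for a function $h$ on $\tX$. Below, $\Delta$ denotes a small disc and $\Delta^{\ast}$ the punctured disc.

Suppose that $h(z)=0$. Then $h|_{S}$ is a submersion at $z$. By Thom's first isotopy lemma \cite[Part I, Sections 1.4--1.5]{GM88}, the point $z$ has a basis of neighborhoods in $\tX$ which are stratified products $B\times\Delta$. Here $B$ is a conical neighborhood of $z$ in $\{h=0\}$, and $h$ is the second projection. The stalk of the nearby cycles is the limit, over these neighborhoods, of the cohomology of $K$ on $B\times A$, where $A$ is the infinite cyclic cover of $\Delta^{\ast}\times\Delta^{\ast}$ on which $\log(sh)$ is defined.

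Suppose that $h(z)\neq0$. Changing the trivialization, we may assume $h=1$. The same description then holds, with $B$ a conical neighborhood of $z$ in $\tX$ and $A$ the universal cover of $\Delta^{\ast}$.

In both cases the pullback of $K$ is constructible for the product of the stratification of $B$ with $A$. Since $B$ is conical, its cohomology on $B\times A$ equals its cohomology on $\{z\}\times A$. The latter set maps into $S'$, where $K$ vanishes.
\end{proof}

\begin{corollary}\label{cor-shriek}
Let $f$ be transversal and let $\widehat{\jmath}:\mathcal{E}^{\vee}\rightarrow\hX$ be the inclusion. Then
$$\varphi_{F}(\widehat{\jmath}_{!}\,\QQ_{\mathcal{E}^{\vee}})\simeq j_{!}\,\QQ_{Z^{\circ}}(-c)[-2c].$$
\end{corollary}
\begin{proof}
The complex $\widehat{\jmath}_{!}\,\QQ_{\mathcal{E}^{\vee}}$ is adapted. By Lemma \ref{lem-key}, the left-hand side is the extension by zero of its restriction to $U$. That restriction is given by Lemma \ref{lem-dimred}.
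\end{proof}

\begin{theorem}\label{theo-rees}
If $f$ is transversal, then $\varphi_{F}(IC_{\hX})\simeq IC_{Z}(-c)$. Equivalently,
$$\varphi_{F}(\I_{\hX})\simeq\I_{Z}(-c)[-2c].$$
\end{theorem}
\begin{proof}
The complex $IC_{\hX}$ is adapted, since intersection complexes are constructible for every Whitney stratification. So $\mathcal{M}:=\varphi_{F}(IC_{\hX})$ is a mixed Hodge module supported on $X$. By Lemma \ref{lem-dimred}, its restriction to $U$ is $\mathcal{M}^{\circ}:=\QQ_{Z^{\circ}}(-c)[n-c]$.

The module $IC_{\hX}$ is a quotient of $\pH^{0}(\widehat{\jmath}_{!}\,\QQ_{\mathcal{E}^{\vee}}[n+c])$. By (V1) and Corollary \ref{cor-shriek}, $\mathcal{M}$ is a quotient of $\pH^{0}(j_{!}\mathcal{M}^{\circ})$. Hence $\mathcal{M}$ has no nonzero quotient supported on $X\setminus U$, and the same holds for its underlying perverse sheaf. That perverse sheaf is self-dual by (V1). So it has no nonzero subobject supported on $X\setminus U$ either. Therefore $\mathcal{M}$ is the intermediate extension of $\mathcal{M}^{\circ}$, which is $IC_{Z}(-c)$.
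\end{proof}

\subsection{Topology of the graph map}
In this subsection $c=1$, and we work with constructible complexes. Let $i:\tZ\rightarrow\tX$ be the zero locus of a transversal section $f$. By transversality, $\tZ$ is the closure of $Z^{\circ}$ in $\tX$ and the inclusion $i$ is normally nonsingular. In particular $IC_{\tZ}\simeq i^{\star}IC_{\tX}[-1]$, and $i^{!}K\simeq i^{\star}K[-2]$ for every $K$ constructible for the chosen stratification.

\begin{theorem}\label{theo-graph}
Write $\pi_{\star}IC_{\tX}\simeq IC_{X}\oplus\bigoplus_{a}\mathcal{P}_{a}[-a]$, with $\mathcal{P}_{a}$ perverse. Then
$$\pi_{\star}IC_{\tZ}\simeq IC_{Z}\oplus\bigoplus_{a\in\ZZ}\mathcal{P}_{|a|+1}[-a].$$
\end{theorem}
\begin{proof}
Set $B=X\setminus U$ and $E=\pi^{-1}(B)$. The decomposition theorem \cite{BBD82} gives
$\pi_{\star}IC_{\tZ}\simeq IC_{Z}\oplus\bigoplus_{a}\mathcal{Q}_{a}[-a]$. All $\mathcal{P}_{a}$ and $\mathcal{Q}_{a}$ are supported on $B$. The complexes $IC_{X}|_{B}$, $IC_{Z}|_{B}$ and $K:=IC_{\tX}|_{E}$ lie in perverse degrees $\leq-1$. By proper base change, for $a\geq0$ we get
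$$\pH^{a+1}(\pi_{\star}K)\simeq\mathcal{P}_{a+1},\qquad\pH^{a+1}(\pi_{\star}i^{!}K)\simeq\pH^{a}\big((\pi_{\star}IC_{\tZ})|_{B}\big)\simeq\mathcal{Q}_{a}.$$
The cone of $\pi_{\star}i^{!}K\rightarrow\pi_{\star}K$ is the direct image of $K|_{E\setminus\tZ}$ under $E\setminus\tZ\rightarrow B$. This morphism is affine, so by Artin's theorem \cite[Th\'eor\`eme 4.1.1]{BBD82} the cone lies in perverse degrees $\leq-1$. Hence $\mathcal{Q}_{a}\simeq\mathcal{P}_{a+1}$ for $a\geq0$. The relative hard Lefschetz theorem gives $\mathcal{Q}_{-a}\simeq\mathcal{Q}_{a}$.
\end{proof}

\begin{remark}
Suppose that $X$ is toric and $V$ is spanned by monomials. Then $\pi$ is a toric modification, and each $\mathcal{P}_{a}$ is a sum of intersection complexes of orbit closures \cite{CMM18}. So apart from $IC_{Z}$, only orbit closures with constant coefficients occur in $\pi_{\star}IC_{\tZ}$. This holds although the fibers of $\tZ\rightarrow Z$ may vary and degenerate along an orbit.
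\end{remark}

\section{Closures in toric varieties}\label{sec-global}
This section proves Theorem C. Let $\TT$ be a torus of dimension $n$, with character lattice $M$ and dual lattice $N$. Let $\Sigma$ be a fan in $N_{\QQ}$ and set $X=X_{\Sigma}$. Let $f_{1},\ldots,f_{c}\in\CC[M]$ be nonzero, with Newton polytopes $P_{1},\ldots,P_{c}$. We denote by $Z^{\circ}\subset\TT$ their common zero locus and by $Z$ its closure in $X$.

\subsection{The fan of the Rees space}
Set $\hM=M\oplus\ZZ^{c}$, graded by the sum of the last $c$ coordinates. The Cayley cone $C\subset\hM_{\QQ}$ is the cone over a lattice polytope in degree one. Let
$$Y:=\Spec\CC[C\cap\hM],\qquad F:=y_{1}f_{1}+\cdots+y_{c}f_{c}\in\CC[C\cap\hM],$$
where $y_{i}$ is the character $(0,e_{i})$. A face $\gamma\leq C$ gives an orbit $O_{\gamma}\subset Y$ of dimension $\dim\gamma$, with closure $Y_{\gamma}=\Spec\CC[\gamma\cap\hM]$. We call the point $Y_{0}$ the \emph{vertex}. The restriction $F_{\gamma}$ of $F$ to $Y_{\gamma}$ is the sum of the terms of $F$ with exponent in $\gamma$.

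\begin{definition}
The system $f=(f_{1},\ldots,f_{c})$ is \emph{nondegenerate on} a nonzero face $\gamma$ if $F_{\gamma}$ has no critical point on $O_{\gamma}$. It is \emph{nondegenerate} if this holds for every nonzero face of $C$.
\end{definition}

This is the usual condition, imposed on all subsystems. It says that for each $\lambda\in N$, the $\lambda$-initial forms of any subset of the $f_{i}$ have independent differentials at their common zeros in $\TT$. It holds for general coefficients on any given sets of monomials.

We apply Section \ref{sec-rees} with $U=\TT$ and $\mathcal{E}=\mathcal{O}_{\TT}^{c}$. The space $V$ is spanned by the sections $\chi^{m}e_{i}$, where $\chi^{m}$ is a monomial of $f_{i}$. For $\sigma\in\Sigma$, the cone $\hs=(\sigma\times\QQ^{c})\cap C^{\vee}$ is dual to $\sigma^{\vee}+C$, where $\sigma^{\vee}$ is placed in $M_{\QQ}\times\{0\}$. The cones $\hs$ and their faces form a fan $\hS$. For $\delta\in\hS$ we set
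$$\gamma(\delta):=C\cap\delta^{\perp},\qquad e(\delta):=n+c-\dim\delta-\dim\gamma(\delta).$$

\begin{lemma}\label{lem-fan}
\begin{itemize}
\item[(1)] The Rees space is $\hX=X_{\hS}$, and $p^{-1}(X_{\sigma})=X_{\hs}$.
\item[(2)] There is a toric morphism $\rho:\hX\rightarrow Y$, which is proper if $\Sigma$ is complete. It maps $O(\delta)$ onto $O_{\gamma(\delta)}$ as a trivial bundle with fiber $(\CC^{\star})^{e(\delta)}$. The zero section is the preimage of the vertex.
\item[(3)] A nondegenerate system is transversal for the stratification of $\tX$ by orbits.
\end{itemize}
\end{lemma}
\begin{proof}
Over $X_{\sigma}$, the coordinate ring of the closure of $\mathcal{E}^{\vee}$ is generated by $\CC[\sigma^{\vee}\cap M]$ and the monomials of $F$. The exponents generate the lattice $\hM$ and the cone $\sigma^{\vee}+C$. So the normalization is $X_{\hs}$, which proves (1).

The inclusions $C\subset\hs^{\vee}$ define $\rho$. If $X$ is complete, then $\hX\rightarrow V^{\vee}$ is proper. It factors through $Y$, so $\rho$ is proper. A character $m\in C\cap\hM$ is nonzero on $O(\delta)$ exactly when $m\in\gamma(\delta)$. The map $O(\delta)\rightarrow O_{\gamma(\delta)}$ corresponds to the inclusion $\QQ\gamma(\delta)\cap\hM\subset\delta^{\perp}\cap\hM$ of a saturated sublattice. This proves (2).

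By (2), the strata of $\hX\setminus X$ are the $O(\delta)$ with $\gamma(\delta)\neq0$. On such an orbit, $F$ is the pullback of $F_{\gamma(\delta)}$ by a submersion. This proves (3).
\end{proof}

\subsection{The Hodge structure of a face}
In the Grothendieck group of $D(Y)$, let $q$ act by the twist $(-1)$, and let $[O_{\gamma}]$ be the class of $\QQ_{O_{\gamma}}$ extended by zero. By \eqref{eq-stalk} and \eqref{eq-inverse},
\begin{equation}\label{eq-bases}
[\I_{Y_{\gamma}}]=\sum_{\beta\leq\gamma}g((\gamma/\beta)^{\vee};q)[O_{\beta}],\qquad
[O_{\gamma}]=\sum_{\beta\leq\gamma}(-1)^{\dim\gamma-\dim\beta}g(\gamma/\beta;q)[\I_{Y_{\beta}}].
\end{equation}

\begin{lemma}\label{lem-class}
Let $K\in D(Y)$ be pure of weight $0$, with class $\sum_{\gamma,k}m_{\gamma,k}q^{k}[\I_{Y_{\gamma}}]$. Then all $m_{\gamma,k}$ are nonnegative, and
$$\pH^{w}(K)\simeq\bigoplus_{\dim\gamma+2k=w}IC_{Y_{\gamma}}(-k)^{\oplus m_{\gamma,k}}.$$
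\end{lemma}
\begin{proof}
The Grothendieck group is free on the simple Hodge modules. The part of weight $w$ of $[K]$ is $(-1)^{w}[\pH^{w}K]$, and $\pH^{w}K$ is semi-simple. On the other hand, $IC_{Y_{\gamma}}(-k)$ is simple of weight $\dim\gamma+2k$, and its class is $(-1)^{\dim\gamma}q^{k}[\I_{Y_{\gamma}}]$.
\end{proof}

\begin{definition}
Suppose that $f$ is nondegenerate on all nonzero faces of $\gamma$. By (V2), the module $\varphi_{F}(IC_{Y_{\gamma}})$ is supported at the vertex. We denote this mixed Hodge structure by $H_{\gamma}$. It depends only on $F_{\gamma}$, and $H_{0}=\QQ$.
\end{definition}

Up to a twist, $H_{\gamma}$ is the vanishing intersection cohomology of an ample hypersurface. In that form the next result is known \cite{BB96, BoM03}. We derive it in our normalization.

\begin{proposition}\label{prop-face}
The Hodge structure $H_{\gamma}$ is pure of weight $\dim\gamma$, and
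$$\sum_{a,b}h^{a,b}(H_{\gamma})\,u^{a}v^{b}=v^{\dim\gamma}\ell^{*}(\gamma;u/v)=L(\gamma;u,v).$$
\end{proposition}
\begin{proof}
We may assume $d:=\dim\gamma\geq1$. Split the lattice $\QQ\gamma\cap\hM$ as $M'\oplus\ZZ$, the last coordinate being the degree. Then $F_{\gamma}=yf'$, where $f'\in\CC[M']$ is nondegenerate with a Newton polytope of dimension $d-1$, and $\gamma$ is the Cayley cone of $f'$. Apply Lemma \ref{lem-fan} to $f'$ and the normal fan of its polytope. We get a proper morphism $\rho':\hX'\rightarrow Y_{\gamma}$ which is an isomorphism on the open orbits. Let $Z'^{\circ}\subset Z'$ be the corresponding hypersurfaces.

The module $IC_{Y_{\gamma}}$ is a summand of $\rho'_{\star}IC_{\hX'}$. By (V1) and Theorem \ref{theo-rees}, $H_{\gamma}$ is a summand of $IH^{d-2}(Z')(-1)$. Since $Z'$ is complete, $H_{\gamma}$ is pure of weight $d$.

The open subset $\mathcal{E}^{\vee}$ of $\hX'$ is $(\CC^{\star})^{d-1}\times\Aff^{1}$. It is the union of the open orbit and a torus of dimension $d-1$ which maps to the vertex. Pushing forward Corollary \ref{cor-shriek} by $\rho'$ gives
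$$\varphi_{F}[O_{\gamma}]+(q-1)^{d-1}=q\,[H^{\bullet}_{c}(Z'^{\circ})].$$
Let $\chi$ be the additive invariant which sends a mixed Hodge structure $H$ to $\sum_{a,b}h^{a,b}(H)u^{a}$. The formula of Danilov and Khovanskii \cite[Section 4]{DK87} reads
$$u\,\chi(H^{\bullet}_{c}(Z'^{\circ}))=(u-1)^{d-1}+(-1)^{d}h^{*}(\gamma;u).$$
Hence $\chi(\varphi_{F}[O_{\gamma}])=(-1)^{\dim\gamma}h^{*}(\gamma;u)$. The same holds for every face of $\gamma$, including $0$. Now \eqref{eq-bases} gives
$$(-1)^{d}\chi(H_{\gamma})=\sum_{\beta\leq\gamma}(-1)^{\dim\beta}h^{*}(\beta;u)\,g((\gamma/\beta)^{\vee};u)=(-1)^{d}\ell^{*}(\gamma;u).$$
By purity this determines the Hodge numbers.
\end{proof}

\subsection{Hodge numbers via Newton polytopes}
For a face $\beta\leq C$ define
\begin{equation}\label{eq-ell}
\ell_{\beta}(q)=\sum_{k}\ell_{\beta,k}q^{k}:=\sum_{\substack{\delta\in\hS\\ \beta\leq\gamma(\delta)}}(-1)^{\dim\gamma(\delta)-\dim\beta}(q-1)^{e(\delta)}\,g(\delta;q)\,g(\gamma(\delta)/\beta;q).
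\end{equation}
This polynomial depends only on $\Sigma$ and the polytopes $P_{i}$. By \eqref{eq-stalk}, Lemma \ref{lem-fan}(2) and \eqref{eq-bases},
\begin{equation}\label{eq-push}
[\rho_{!}\I_{\hX}]=\sum_{\delta\in\hS}(q-1)^{e(\delta)}g(\delta;q)[O_{\gamma(\delta)}]=\sum_{\beta\leq C}\ell_{\beta}(q)[\I_{Y_{\beta}}].
\end{equation}
When $\Sigma$ is complete, the $\ell_{\beta,k}$ are thus the multiplicities in the toric decomposition theorem for $\rho$ \cite{CMM18}. If moreover $C$ is full-dimensional, $\ell_{\beta}$ is the local $h$-polynomial of the subdivision of $C^{\vee}\cap\beta^{\perp}$ by $\hS$ \cite{Sta92, KS16a}.

\begin{theorem}\label{theo-global}
Let $f$ be nondegenerate.
\begin{itemize}
\item[(1)] If $\Sigma$ is complete, then all $\ell_{\gamma,k}$ are nonnegative and
$$IH^{j}(Z)\simeq\bigoplus_{\dim\gamma+2k=j+2c}H_{\gamma}(c-k)^{\oplus\ell_{\gamma,k}}.$$
In particular $P_{Z}(u,v)=(uv)^{-c}\sum_{\gamma\leq C}L(\gamma;u,v)\,\ell_{\gamma}(uv)$.
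\item[(2)] For any fan $\Sigma$, each mixed Hodge number $h^{a,b}(IH^{j}_{c}(Z))$ depends only on $\Sigma$ and $P_{1},\ldots,P_{c}$. Moreover,
$$\sum_{j,a,b}(-1)^{j}h^{a,b}(IH^{j}_{c}(Z))\,u^{a}v^{b}=(uv)^{-c}\sum_{\gamma\leq C}(-1)^{\dim\gamma}L(\gamma;u,v)\,\ell_{\gamma}(uv).$$
\end{itemize}
\end{theorem}
\begin{proof}
We first show that, for any fan,
\begin{equation}\label{eq-global}
IH^{j}_{c}(Z)(-c)\simeq\varphi_{F}\big(\pH^{j+2c}(\rho_{!}\I_{\hX})\big).
\end{equation}
Choose a complete fan $\Sigma_{1}$ containing $\Sigma$ \cite{Sum74}. Let $\hX_{1}$ be its Rees space and let $\rho_{1}:\hX_{1}\rightarrow Y$ be the proper morphism of Lemma \ref{lem-fan}. Then $\hX$ is the preimage in $\hX_{1}$ of the open subset $X\subset X_{\Sigma_{1}}$. The extension by zero $K$ of $\I_{\hX}$ is adapted. By Lemma \ref{lem-key} and Theorem \ref{theo-rees}, $\varphi_{F}K$ is the extension by zero of $\I_{Z}(-c)[-2c]$ to $X_{\Sigma_{1}}$. The morphism $\rho_{1}$ contracts $X_{\Sigma_{1}}$ to the vertex, and $(\rho_{1})_{\star}K=\rho_{!}\I_{\hX}$. So \eqref{eq-global} follows from (V1).

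If $\Sigma$ is complete, then $\rho_{!}\I_{\hX}$ is pure of weight $0$. Its cohomology modules are given by \eqref{eq-push} and Lemma \ref{lem-class}. Together with \eqref{eq-global} and Proposition \ref{prop-face}, this proves (1).

In general, consider the objects of $D(Y)$ whose cohomology modules have only composition factors of the form $IC_{Y_{\gamma}}(-k)$. They form a triangulated subcategory stable under twists. By \eqref{eq-stalk} and induction on $\gamma$, it contains the extensions by zero of the $\QQ_{O_{\gamma}}$. By \eqref{eq-stalk} and Lemma \ref{lem-fan}(2), it then contains $\rho_{!}\I_{\hX}$. Since $\varphi_{F}$ is exact, \eqref{eq-global} shows that $IH^{j}_{c}(Z)$ is an iterated extension of structures $H_{\gamma}(c-k)$. Their multiplicities are those of $IC_{Y_{\gamma}}(-k)$ in $\pH^{j+2c}(\rho_{!}\I_{\hX})$, and these depend only on $\Sigma$ and the polytopes. The formula in (2) follows from \eqref{eq-push} and \eqref{eq-global}.
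\end{proof}

\begin{corollary}
Let $f$ be nondegenerate and let $\Sigma$ be complete. The odd intersection cohomology of $Z$ vanishes if and only if, for every odd-dimensional face $\gamma\leq C$, one of $\ell^{*}(\gamma;u)$ and $\ell_{\gamma}(q)$ is zero. \qed
\end{corollary}

\begin{example}
Let $Z\subset\PP^{4}$ be a general cubic containing the plane $x_{0}=x_{1}=0$. Its Newton polytope is combinatorially the product of a segment and a tetrahedron. One finds $\ell_{C}=1$ and $\ell_{0}=q+2q^{2}+2q^{3}+q^{4}$, while the other $\ell_{\gamma}$ vanish. Also $\ell^{*}(C;u)=2u^{2}+2u^{3}$. Hence
$$P_{Z}(t,t)=1+2t^{2}+4t^{3}+2t^{4}+t^{6}.$$
This is the Poincar\'e polynomial of the small resolution of the four nodes of $Z$.
\end{example}

\section{Local intersection cohomology}\label{sec-local}
This section proves Theorem D. We keep the notation of Section \ref{sec-global}, with $X=X_{\sigma}$ for a cone $\sigma$ of dimension $n$. Let $x\in X$ be the fixed point. If $X=\Aff^{n}$, $c=1$ and $f_{1}$ is a polynomial not divisible by a variable, then $Z$ is the whole hypersurface $\{f_{1}=0\}$.

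The Rees space $\hX=X_{\hs}$ is affine, and its orbits correspond to the faces of $C+\sigma^{\vee}$. Let $\Gamma$ be the poset of compact faces, that is, of faces $\gamma$ with $\gamma\cap\sigma^{\vee}=0$. They are faces of $C$. For $c=1$, the nonzero ones are the cones over the compact faces of the Newton polyhedron $P_{1}+\sigma^{\vee}$. As a set,
$$W:=p^{-1}(x)=\bigcup_{\gamma\in\Gamma}Y_{\gamma},$$
where $Y_{\gamma}$ is now viewed as the closure in $\hX$ of the orbit of the cone $\hs_{\gamma}=\hs\cap\gamma^{\perp}$.

\subsection{Restriction to orbit closures}
We use the modules $\cL$ of Subsection \ref{sec-toric}.

\begin{definition}\label{def-complex}
Let $\beta\leq\gamma$ be compact faces. Consider the elements of $\cL(\hs_{\beta})$ which restrict to zero on every face $\delta$ with $\hs_{\gamma}\leq\delta<\hs_{\beta}$. Let
$$G(\beta,\gamma)=\bigoplus_{k}G^{k}(\beta,\gamma)\ \subset\ \cL(\hs_{\beta})/\mathfrak{m}\cL(\hs_{\beta})$$
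be their image. For $\gamma\leq\gamma'$ we have $G(\beta,\gamma')\subset G(\beta,\gamma)$. We set
$$\cC^{i}(\beta,k):=\bigoplus_{\beta\leq\gamma_{0}<\cdots<\gamma_{i}}G^{k}(\beta,\gamma_{0}),$$
where the sum runs over chains in $\Gamma$. The differential is
$$(da)(\gamma_{0},\ldots,\gamma_{i+1})=\sum_{r=0}^{i+1}(-1)^{r}a(\gamma_{0},\ldots,\gamma_{r-1},\gamma_{r+1},\ldots,\gamma_{i+1}).$$
\end{definition}

For $\gamma\in\Gamma$ put $K_{\gamma}:=\I_{\hX}|_{Y_{\gamma}}$. The splitting of $K_{\gamma}$ is due to Braden and MacPherson \cite{BM99}, and the Hilbert series of the multiplicity spaces are their relative $g$-polynomials. We need the compatibility with restriction.

\begin{proposition}\label{prop-restrict}
The complex $K_{\gamma}$ is pure of weight $0$, and
$$\pH^{w}(K_{\gamma})\simeq\bigoplus_{\substack{\beta\leq\gamma\\ \dim\beta+2k=w}}IC_{Y_{\beta}}(-k)\otimes G^{k}(\beta,\gamma).$$
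For $\gamma\leq\gamma'$, the restriction $K_{\gamma'}\rightarrow K_{\gamma}$ induces the inclusion $G^{k}(\beta,\gamma')\subset G^{k}(\beta,\gamma)$ on the summands with $\beta\leq\gamma$. It is zero on the other summands.
\end{proposition}
\begin{proof}
A one-parameter subgroup in the relative interior of $\hs_{\gamma}$ contracts $\hX$ onto $Y_{\gamma}$. So $K_{\gamma}$ is pure by Lemma \ref{lem-contraction}. By \eqref{eq-stalk}, \eqref{eq-bases} and Lemma \ref{lem-class}, its cohomology modules have the stated form, for some multiplicity spaces. There are no nonzero morphisms between summands with different $\beta$. It remains to identify the multiplicity spaces for a fixed $\beta$, functorially in $\gamma\geq\beta$.

The open subset $X_{\hs_{\beta}}$ is a product $O_{\beta}\times X'$. Here $X'$ is the affine toric variety of $\hs_{\beta}$ in its linear span. Let $\TT'$ be its torus and let $i:\{o\}\rightarrow X'$ be its fixed point. On this open subset, $K_{\gamma}$ is the pullback of $K':=\I_{X'}|_{Y'}$, where $Y'\subset X'$ is the orbit closure of the face $\hs_{\gamma}$. The restriction morphisms are pullbacks as well. By Lemma \ref{lem-mult} and (T2), the multiplicity space of $IC_{Y_{\beta}}(-k)$ is, functorially, the image of
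\begin{equation}\label{eq-costalk}
H^{2k}(i^{!}K')\rightarrow H^{2k}(i^{\star}K')=\big(\cL(\hs_{\beta})/\mathfrak{m}\cL(\hs_{\beta})\big)^{k}.
\end{equation}
The target does not depend on $\gamma$, and the restriction morphisms act on it as the identity.

The complex $K'$ is a sum of even shifts of twists of the complexes $\I$ of orbit closures. By \eqref{eq-stalk} and duality, $H^{\bullet}(i^{!}K')$ lies in even degrees. Hence $H^{\bullet}_{\TT'}(i^{!}K')\rightarrow H^{\bullet}(i^{!}K')$ is onto. So the image of \eqref{eq-costalk} is the image, in the stalk at $o$, of the kernel of
\begin{equation}\label{eq-kernel}
H^{2k}_{\TT'}(Y',K')\rightarrow H^{2k}_{\TT'}(Y'\setminus\{o\},K').
\end{equation}
Let $r:X'\rightarrow Y'$ be the equivariant retraction, so that $K'=r_{\star}\I_{X'}$ by Lemma \ref{lem-contraction}. It maps the orbit of a face $\tau$ to the orbit of the smallest face containing $\tau$ and $\hs_{\gamma}$. Therefore $r^{-1}(Y'\setminus\{o\})=X_{\Lambda}$, where $\Lambda$ is the fan generated by the faces $\delta$ with $\hs_{\gamma}\leq\delta<\hs_{\beta}$. Thus \eqref{eq-kernel} is the restriction $\cL(\hs_{\beta})\rightarrow\cL(\Lambda)$ in degree $k$. By (T1), the image of its kernel is $G^{k}(\beta,\gamma)$.
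\end{proof}

\subsection{The stalk at a fixed point}

\begin{theorem}\label{theo-local}
Assume that $f$ is nondegenerate on every nonzero compact face. Then for all $w,i\in\ZZ$ there is an isomorphism of Hodge structures
$$\Gr^{W}_{w}IH^{w+i}_{x}(Z)\simeq\bigoplus_{\substack{\beta\in\Gamma,\ k\geq0\\ \dim\beta+2k=w+2c}}H_{\beta}(c-k)\otimes H^{i}(\cC^{\bullet}(\beta,k)).$$
In particular, the mixed Hodge numbers of each $IH^{j}_{x}(Z)$ depend only on the Newton polyhedra $P_{1}+\sigma^{\vee},\ldots,P_{c}+\sigma^{\vee}$.
\end{theorem}
\begin{proof}
\emph{Step 1: reduction to the fiber.} Consider the set of points of $\tX$ at which $f$ vanishes, but not transversally on the orbit through the point. This set is constructible, and it is closed by Whitney's condition (a). By hypothesis it does not meet $\pi^{-1}(x)$. Since $\pi$ is proper, $f$ is transversal over a Zariski neighborhood of $x$. We may therefore apply Section \ref{sec-rees} over that neighborhood.

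The extension by zero of $\I_{\hX}|_{\hX\setminus W}$ is adapted, and it vanishes on $W=p^{-1}(x)$. So Theorem \ref{theo-rees} and Lemma \ref{lem-key} give
\begin{equation}\label{eq-fiber}
(\I_{Z})_{x}(-c)[-2c]\simeq(\varphi_{F}\I_{\hX})_{x}\simeq\varphi_{F}(\I_{\hX}|_{W}).
\end{equation}
The last complex is supported at $x$, by (V2).

\emph{Step 2: a resolution.} Set $R^{i}:=\bigoplus_{\gamma_{0}<\cdots<\gamma_{i}}\QQ_{Y_{\gamma_{0}}}$, the sum running over chains in $\Gamma$. Alternating sums of restriction maps, as in Definition \ref{def-complex}, give a finite complex
$$0\rightarrow\QQ_{W}\rightarrow R^{0}\rightarrow R^{1}\rightarrow\cdots.$$
Its stalk at a point of $O_{\beta}$ is the augmented cochain complex of the poset $\{\gamma\in\Gamma\,|\,\gamma\geq\beta\}$. That poset has a least element, so the sequence is exact on underlying sheaves. It is therefore exact in the heart of the $t$-structure of $D(\hX)$ which lifts the ordinary one \cite[Remark 4.6]{Sai90}.

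Cut the sequence into short exact sequences. Tensor the resulting triangles with $\I_{\hX}$ and apply $\varphi_{F}$. By \eqref{eq-fiber} we obtain a spectral sequence of mixed Hodge structures
$$E_{1}^{i,m}=\bigoplus_{\gamma_{0}<\cdots<\gamma_{i}}H^{m}(\varphi_{F}K_{\gamma_{0}})\ \Longrightarrow\ IH_{x}^{i+m-2c}(Z)(-c),$$
whose differential $d_{1}$ is induced by the restriction maps.

\emph{Step 3: degeneration.} By (V1), $H^{m}(\varphi_{F}K_{\gamma})=\varphi_{F}(\pH^{m}K_{\gamma})$. So Proposition \ref{prop-restrict} gives an isomorphism of complexes
$$(E_{1}^{\bullet,m},d_{1})\simeq\bigoplus_{\dim\beta+2k=m}H_{\beta}(-k)\otimes\cC^{\bullet}(\beta,k).$$
By Proposition \ref{prop-face}, $E_{1}^{i,m}$ is pure of weight $m$. For $r\geq2$ the differential $d_{r}$ connects pure structures of different weights, so it vanishes. Hence $E_{2}^{i,m}$ is the part of weight $m$ of the abutment in degree $i+m$. Putting $m=w+2c$ and twisting by $(c)$ gives the isomorphism. The last claim holds because the Newton polyhedra determine the cone $C+\sigma^{\vee}$.
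\end{proof}

\begin{remark}\label{rem-link}
We have $G^{0}(\beta,\beta)=\QQ$, and $G^{0}(\beta,\gamma)=0$ for $\gamma>\beta$. So $H^{i}(\cC^{\bullet}(\beta,0))$ is the reduced cohomology, in degree $i-1$, of the poset $\{\gamma\in\Gamma\,|\,\gamma>\beta\}$. If $\hs_{\beta}$ is simplicial, this is the whole contribution of $\beta$.
\end{remark}

\begin{example}
We test the formula on the cusp $x_{1}^{a}+x_{2}^{a}+x_{3}^{a}+x_{1}x_{2}x_{3}$ with $a\geq4$. The compact faces of its Newton polyhedron form a disc, made of three triangles around the vertex $(1,1,1)$. We have $H_{\beta}=0$ for the vertices, the interior edges and the triangles. By Remark \ref{rem-link}, the boundary edges contribute nothing, and neither does the pair $(\beta,k)=(0,0)$.

The cone $\hs$ has dimension $4$ and $7$ rays, so only $(\beta,k)=(0,1)$ remains. The space $G^{1}(0,\gamma)$ has dimension $3$ for the interior vertex. It is a plane for each interior edge, and these three planes span the whole space. For each triangle it is one and the same line. Filtering by $\gamma_{0}$ reduces $\cC^{\bullet}(0,1)$ to the complex $\QQ^{3}\rightarrow\QQ^{6}\rightarrow\QQ^{3}$ formed by the interior faces. Its cohomology has dimensions $1,1,0$.

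Thus $IH^{0}_{x}(Z)$ and $IH^{1}_{x}(Z)$ are both $\QQ$, of weight $0$. This agrees with the cycle of rational curves in the resolution of a cusp. The two groups cancel in the Hodge--Deligne polynomial.
\end{example}

\section{Computing intersection cohomology with torus action}\label{sec-torus}
If the $f_{i}$ are homogeneous for a subtorus of $\TT$, then this subtorus acts on $Z$. For complete $Z$, Theorem \ref{theo-global} applies whatever the complexity of the action. We now treat the affine case with an attractive fixed point, and then sums of monomials.

\subsection{Attractive fixed points}
We keep the notation of Section \ref{sec-local}.

\begin{theorem}\label{theo-attractive}
Let $f$ be nondegenerate. Assume that there is $\lambda\in N$ in the interior of $\sigma$ for which every $f_{i}$ is homogeneous. For $\beta\leq C$ set
$$m_{\beta}(q):=\sum_{\beta\leq\gamma\leq C}(-1)^{\dim\gamma-\dim\beta}g(\gamma/\beta;q)\,g(\hs_{\gamma};q).$$
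Then $m_{\beta}$ has nonnegative coefficients, $IH^{j}(Z)$ is pure of weight $j$, and
$$P_{Z}(u,v)=(uv)^{-c}\sum_{\beta\leq C}L(\beta;u,v)\,m_{\beta}(uv).$$
\end{theorem}
\begin{proof}
Let $a_{i}$ be the $\lambda$-degree of $f_{i}$. The linear form $(\lambda,-a_{1},\ldots,-a_{c})$ vanishes on $C$ and is positive on $\sigma^{\vee}\setminus\{0\}$. So $C$ is the largest compact face, and $W=Y_{C}$. Lemma \ref{lem-contraction}, applied to the components of $Z$, gives $IH^{j}(Z)=IH^{j}_{x}(Z)$. By \eqref{eq-fiber},
$$IH^{j}(Z)(-c)\simeq\varphi_{F}(\pH^{j+2c}K_{C}).$$
The complex $K_{C}$ is pure of weight $0$. By \eqref{eq-stalk} and \eqref{eq-bases}, its class is
$$\sum_{\gamma\leq C}g(\hs_{\gamma};q)[O_{\gamma}]=\sum_{\beta\leq C}m_{\beta}(q)[\I_{Y_{\beta}}].$$
We conclude by Lemma \ref{lem-class} and Proposition \ref{prop-face}.
\end{proof}

\subsection{Sums of monomials}
Suppose that $f_{i}=\sum_{j}a_{ij}\chi^{m_{j}}$, where the exponents $m_{j}$ are affinely independent and all square minors of $(a_{ij})$ are nonzero. Then $f$ is nondegenerate. Indeed, a nonzero face of $C$ corresponds to a submatrix of $(a_{ij})$. A critical point of $F$ on its orbit would give a nonzero vector $(\chi^{m_{j}})$ in the right kernel of this submatrix and a nonzero vector $(y_{i})$ in its left kernel. This is impossible for a matrix of maximal rank.

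If only the maximal minors are nonzero, we reach this case by replacing the $f_{i}$ by general linear combinations. So our results apply to the general arrangement varieties of \cite{HHW19}, which occur in every complexity. We write out the case of hypersurfaces.

Let $s\geq2$ and consider
$$Z=\Big\{\sum_{i=1}^{s}\prod_{j=1}^{r_{i}}T_{ij}^{\,n_{ij}}=0\Big\}\subset\Aff^{n},\qquad n=r_{1}+\cdots+r_{s},$$
with $r_{i},n_{ij}\geq1$. It has a torus action of complexity $s-2$, and $s=3$ gives the trinomial hypersurfaces. For $I\subset\{1,\ldots,s\}$ let
$$\Pi_{I}:=\Big\{(\nu,b)\in\QQ_{\geq0}^{n}\times\QQ\ \Big|\ \sum_{j}\nu_{ij}\geq b\text{ for all }i,\text{ with equality for }i\in I\Big\},$$
and set $\mu_{I}(q):=\sum_{J\supset I}(-1)^{|J\setminus I|}g(\Pi_{J};q)$. These polynomials depend only on $r_{1},\ldots,r_{s}$. The exponents enter through $d_{i}:=\gcd(n_{i1},\ldots,n_{ir_{i}})$ and the finite set
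$$\mathcal{A}:=\{\alpha\in[0,1)^{s}\ |\ d_{i}\alpha_{i}\in\ZZ\text{ for all }i,\ |\alpha|:=\alpha_{1}+\cdots+\alpha_{s}\in\ZZ\}.$$
For $\alpha\in\mathcal{A}$ let $I(\alpha)$ be the set of $i$ with $\alpha_{i}\neq0$.

\begin{corollary}\label{cor-monomials}
With this notation,
$$P_{Z}(u,v)=\sum_{\alpha\in\mathcal{A}}u^{|\alpha|-1}\,v^{|I(\alpha)|-|\alpha|-1}\,\mu_{I(\alpha)}(uv).$$
If the equation is homogeneous, the projective hypersurface $\overline{Z}\subset\PP^{n-1}$ satisfies
$$P_{\overline{Z}}(t,t)=\sum_{j=0}^{n-2}\dim IH^{j}(Z)\,\big(t^{j}+t^{j+2}+\cdots+t^{2(n-2)-j}\big).$$
\end{corollary}
\begin{proof}
The equation is nondegenerate, and it is homogeneous for some positive weights. Let $\underline{n}_{i}\in\ZZ^{n}$ be the exponent of the $i$-th monomial. The cone $C$ is simplicial with generators $(\underline{n}_{i},1)$, so its faces $\gamma_{I}$ are indexed by the subsets $I$. Rescaling the coordinates identifies $\hs_{\gamma_{I}}$ with $\Pi_{I}$. Hence $m_{\gamma_{I}}=\mu_{I}$.

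For $\alpha\in[0,1)^{s}$, the point $\sum_{i}\alpha_{i}(\underline{n}_{i},1)$ is a lattice point exactly when $\alpha\in\mathcal{A}$. Therefore $\ell^{*}(\gamma_{I};u)=\sum_{I(\alpha)=I}u^{|\alpha|}$, and the first formula is Theorem \ref{theo-attractive}.

The intersection cohomology of the affine cone $Z$ is the primitive intersection cohomology of $\overline{Z}$ \cite[Lemma 2.1]{Fie91}. The second formula then follows from the hard Lefschetz theorem.
\end{proof}

For $s=3$ this includes the projective trinomial hypersurfaces in which some monomial involves a single variable, a case left aside in \cite[Section 6.3]{ABL21}.

\begin{example}
Take the equation $T_{11}^{3}T_{12}^{9}+T_{21}^{6}T_{22}^{6}+T_{31}^{3}T_{32}^{9}$ of the last example of \cite{ABL21}. The cone $\Pi_{\{1,2,3\}}$ is the cone over a cube, and $g(\Pi_{\{1,2\}};q)=1+5q+q^{2}$. So
$$\mu_{\{1,2,3\}}=1+4q,\qquad\mu_{I}=q+q^{2}\ \text{ for }|I|=2.$$
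Applying Corollary \ref{cor-monomials} to the quadric $T_{11}T_{12}+T_{21}T_{22}+T_{31}T_{32}$ gives $\mu_{\emptyset}=q+q^{3}$. Here $(d_{1},d_{2},d_{3})=(3,6,3)$. The set $\mathcal{A}$ consists of $0$, six elements with $|I(\alpha)|=2$ and two elements with $|I(\alpha)|=3$. We obtain
$$P_{Z}(t,t)=1+2t+6t^{2}+8t^{3}+7t^{4},$$
$$P_{\overline{Z}}(t,t)=1+2t+7t^{2}+10t^{3}+14t^{4}+10t^{5}+7t^{6}+2t^{7}+t^{8}.$$
The even coefficients are those found in \cite{ABL21}. The odd ones agree with the general formula of that paper, and they are twice the values printed in its example.
\end{example}

\end{document}
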